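\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm*}{\normalfont\scshape Main Theorem}
\newtheorem*{problem*}{\normalfont\scshape Zubkov's Problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\GG{\mathbf{G}}
\def\HH{\mathbf{H}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\0{\mathbf{0}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\DeclareMathOperator{\GL}{GL}
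\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Frac}{Frac}

\title{A Tits alternative for varieties of linear pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\blfootnote{\textbf{Mathematical Subject Classification (2020)}: 20E18, 20E10, 20G25, 22E20\newline
\textbf{Keywords:} pro-$p$ groups, pro-$p$ identities, linear groups, $R$-analytic groups, Tits alternative}
We show that a non-soluble pro-$p$ group of matrices over a Noetherian profinite ring generates a variety of pro-$p$ groups containing the first congruence subgroup of $\SL_2(\F_p[[t]])$. This solves Problem 14.38 of the Kourovka Notebook, posed by Zubkov, for matrices of every size. The result holds for every prime, and also for closed subgroups of $R$-analytic groups.
\end{abstract}

\section{Introduction}

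A \emph{pro-$p$ word} in $k$ variables is an element $w$ of the free pro-$p$ group of rank $k$. It can be evaluated at any $k$-tuple of elements of a pro-$p$ group $G$, and it is an \emph{identity} of $G$ if all its values are trivial. The \emph{variety} $\var(G)$ consists of the pro-$p$ groups that satisfy all the identities of $G$. It is closed under taking closed subgroups, continuous images and Cartesian products.

A linear group that satisfies a non-trivial ordinary law is virtually soluble, by a theorem of Platonov \cite{Pla} which the Tits alternative \cite{Tits} later strengthened. For pro-$p$ words this is false: if $p$ is odd, the congruence subgroups of $\GL_2$ over pro-$p$ rings satisfy a non-trivial pro-$p$ identity (Zubkov \cite{Zub87}; see \cite{BZ} for characteristic $2$). Zubkov \cite{Zub90} found a substitute for $2\times 2$ matrices. For odd $p$, a pro-$p$ group of such matrices is either soluble or generates a variety that contains
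$$Z=\overline{\left\langle \begin{pmatrix}1&t\\0&1\end{pmatrix},\begin{pmatrix}1&0\\t&1\end{pmatrix}\right\rangle}\le \SL_2(\F_p[[t]]).$$
He then raised the following question \cite[Problem 14.38]{Kou}.

\begin{problem*}
For odd $p$, does the same alternative hold for matrices of size at least $3$?
\end{problem*}

We know of no earlier result beyond size $2$. Some finiteness condition on the ring or on the group has to be understood, already for size $2$ (see Section \ref{arbitrary}), and we give a positive answer under either one. Let
$$S=\ker\big(\SL_2(\F_p[[t]])\to\SL_2(\F_p)\big).$$
This group contains $Z$, and it is not soluble because it is Zariski dense in $\SL_2$.

\begin{mainthm*}
Let $p$ be any prime, and let $G$ be a pro-$p$ group of one of the following kinds:
\begin{enumerate}[(i)]
\item a closed subgroup of $\GL_n(A)$, where $A$ is a Noetherian profinite ring;
\item a finitely generated closed subgroup of $\GL_n(A)$, where $A$ is any profinite ring;
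\item a closed subgroup of an $R$-analytic group, where $R$ is a pro-$p$ domain.
\end{enumerate}
Then either $G$ is soluble, or $\var(G)$ contains $S$, and hence $Z$.
\end{mainthm*}

For $p=2$ the group $Z$ is generated by two involutions and so it is soluble; the formulation with $S$ removes the need to exclude this prime. As an immediate consequence, we find exactly which pro-$p$ words obey Platonov's theorem.

\begin{corollary}
Let $w$ be a pro-$p$ word. All the groups in \emph{(i)--(iii)} that satisfy $w$ are soluble if and only if $w$ is not an identity of $S$.
\end{corollary}

The Main Theorem comes from a more precise statement. For an irreducible root system $\Phi$, let $\GG_\Phi$ be the simply connected Chevalley group scheme of type $\Phi$, and put
$$S_\Phi=\ker\big(\GG_\Phi(\F_p[[t]])\to\GG_\Phi(\F_p)\big).$$
Given a domain $R$, we say that $\Phi$ \emph{occurs} in a subgroup $G\le\GL_n(R)$ if the identity component of the Zariski closure of $G$, over an algebraic closure of $\Frac R$, has a simple quotient of type $\Phi$.

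\begin{theorem}\label{types}
Let $R$ be a pro-$p$ domain and $G$ a closed pro-$p$ subgroup of $\GL_n(R)$. If $\Phi$ occurs in $G$, then $S_\Phi\in\var(G)$.
\end{theorem}

The method is taken from Zozaya's proof that words are concise in compact $R$-analytic groups \cite{Zoz}. There, word maps are written as power series and carried to rings of Krull dimension one by evaluation maps, which are extended by going up and controlled by Baire's theorem. We change rings twice. First we descend to dimension one without altering the Zariski closure, so that Pink's theorem \cite{Pink} applies. Then we ascend to a ring of dimension two, over which the simple group splits and from which characteristic $p$ can be reached. Pink's theorem was first brought to bear on pro-$p$ words by Barnea and Larsen \cite{BL}. Related changes of rings, and ordinary laws in $R$-analytic groups, are studied in \cite{Ja06,JK}.

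\medskip
\textit{Notation and conventions}. Rings are commutative and unital. A \emph{pro-$p$ domain} is a complete Noetherian local domain with finite residue field of characteristic $p$; for $R$-analytic and $R$-standard groups see \cite[Chapter 13]{DDMS}. Local fields are non-archimedean, with residue characteristic $p$. Finite generation of pro-$p$ groups is meant topologically. We write $X^{(d)}$ for the $d$th Cartesian power of $X$, and $\GL_n(A;I)$ for the kernel of $\GL_n(A)\to\GL_n(A/I)$. If $(R,\m)$ is a pro-$p$ domain, then $\GL_n(R;\m)$ is a pro-$p$ group. Note that a virtually soluble pro-$p$ group is soluble.

\section{Pro-\texorpdfstring{$p$}{p} words and power series}

\subsection{Identities of analytic families}

In this subsection $(\OO,\n)$ is the valuation ring of a local field. The following is a standard fact (cf.\ \cite[Lemma 9]{Ja06}).

\begin{lemma}\label{identity}
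If $f\in\OO[[X_1,\dots,X_d]]$ vanishes on a non-empty open subset of $\n^{(d)}$, then $f=0$.
\end{lemma}
\begin{proof}
For $d=1$, a non-zero series has finitely many zeros in $\n$, by Weierstrass preparation. In general the open set contains a product of infinite sets, and we apply the case $d=1$ to one variable at a time.
\end{proof}

Although a pro-$p$ word need not be a finite product of its variables, it is still given by a power series. Its vanishing therefore survives a change of rings.

\begin{lemma}\label{transfer}
Let $\psi\in\M_m(\OO[[X_1,\dots,X_d]])$ with $\psi(\0)=1$, and let $w$ be a pro-$p$ word in $k$ variables. Suppose that, for some $N\ge1$,
$$w(\psi(a_1),\dots,\psi(a_k))=1\quad\text{for all } a_1,\dots,a_k\in(\n^N)^{(d)}.$$
Let $(B,\m)$ be a pro-$p$ domain with a local homomorphism $\OO\to B$. Then
$$w(\psi(y_1),\dots,\psi(y_k))=1\quad\text{for all } y_1,\dots,y_k\in\m^{(d)}.$$
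\end{lemma}
\begin{proof}
Let $\X_1,\dots,\X_k$ be disjoint $d$-tuples of indeterminates. The matrices $\psi(\X_i)$ lie in the first congruence subgroup of $\GL_m(\OO[[\X_1,\dots,\X_k]])$, which is a pro-$p$ group. Thus we can form
$$W=w(\psi(\X_1),\dots,\psi(\X_k)).$$
The substitution $\X_i\mapsto y_i$ is a continuous local homomorphism to $B$. It induces a continuous homomorphism of congruence subgroups, and such a homomorphism commutes with $w$. Hence
$$W(y_1,\dots,y_k)=w(\psi(y_1),\dots,\psi(y_k)).$$
Taking first $B=\OO$, we see from Lemma \ref{identity} that $W=1$. The same formula now gives the result for every $B$.
\end{proof}

\subsection{Simple groups over local fields}

The next proposition allows anisotropic groups and fields of characteristic zero.

\begin{proposition}\label{simple}
Let $\HH$ be an absolutely simple, simply connected group of type $\Phi$ over a local field $E$, and let $U$ be an open pro-$p$ subgroup of $\HH(E)$. Then $S_\Phi\in\var(U)$.
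\end{proposition}
\begin{proof}
Let $\OO$ be the valuation ring of $E$ and $\pi$ a uniformiser. Choose a finite extension $E'/E$ that splits $\HH$, and let $\OO'$ be its valuation ring. Embed $\HH$ as a closed $E$-subgroup of $\SL_m$, and put $d=\dim\HH$.

\emph{Step 1: a chart.} As $\HH$ is smooth, we can choose $d$ entries of the matrix $g-1$ that define a morphism $\xi\colon\HH\to\mathbb{A}^d$ which is \'etale at $1$. Its formal inverse is a matrix $\theta\in\HH(E[[X_1,\dots,X_d]])$ with $\theta(\0)=1$. By the inverse function theorem \cite[Part II]{Serre}, $\theta$ converges near $\0$. Hence there is $a\geq1$ such that
$$\psi(\X)=\theta(\pi^a\X)$$
has coefficients in $\OO$. The values of $\psi$ on $(\pi^N\OO)^{(d)}$ lie in $\HH(E)$, and they lie in $U$ when $N$ is large.

\emph{Step 2: a larger group in the variety.} Put $B=\OO'[[s]]$ and
$$U^*=\HH(E'[[s]])\cap\GL_m(B;\pi^asB).$$
This is a closed subgroup of a congruence subgroup over $B$, so it is a pro-$p$ group. Every $g\in U^*$ is congruent to $1$ modulo $s$, and therefore $g=\theta(\xi(g))$. Equivalently, $g=\psi(y)$ with $y=\pi^{-a}\xi(g)\in(sB)^{(d)}$. By Step 1 and Lemma \ref{transfer}, every identity of $U$ holds in $U^*$. That is, $U^*\in\var(U)$.

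\emph{Step 3: the split group.} Let $\Lambda$ be $\Z_p$ or $\F_p$, according as $E$ has characteristic $0$ or $p$, and put
$$T=\ker\big(\GG_\Phi(\Lambda[[t]])\to\GG_\Phi(\Lambda)\big).$$
Embed $\GG_\Phi$ in some $\SL_l$ over $\Z$, and fix an $E'$-isomorphism $\iota\colon\GG_\Phi\to\HH$. The entries of $\iota(g)-1$ are polynomials over $E'$, without constant term, in the entries of $g-1$. Choose $c\ge0$ such that $\pi^c$ clears the denominators of all their coefficients. The continuous $\Lambda$-algebra homomorphism
$$\Lambda[[t]]\to B,\qquad t\mapsto\pi^{a+c}s,$$
is injective. Applying it and then $\iota$, we obtain a continuous injective homomorphism $T\to U^*$. Since $T$ is compact, $T\in\var(U)$.

If $\Lambda=\F_p$, then $T=S_\Phi$. If $\Lambda=\Z_p$, reduction modulo $p$ maps $T$ onto $S_\Phi$. Indeed, by smoothness any $h\in S_\Phi$ lifts to some $g\in\GG_\Phi(\Z_p[[t]])$, and then $g(0)^{-1}g$ is a lift of $h$ in $T$. In both cases $S_\Phi\in\var(U)$.
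\end{proof}

\begin{remark*}
In characteristic $p$ nothing more can be said: $\var(U)=\var(S_\Phi)$ for all sufficiently small $U$. To see this, apply Lemma \ref{transfer} with $\OO=\F_p[[t]]$ to a formal chart of $\GG_\Phi$ at $1$ defined over $\F_p$. It shows that the first congruence subgroup of $\GG_\Phi(\OO')$ lies in $\var(S_\Phi)$, and a small $U$ embeds in that subgroup by $\iota^{-1}$. In particular, the group $S_\Phi$ in Theorem \ref{types} cannot in general be replaced by one that generates a larger variety.
\end{remark*}

\section{Change of pro-\texorpdfstring{$p$}{p} domains}

We use the evaluation maps of \cite[Section 4.2]{Zoz}. Baire's theorem provides a single evaluation that is faithful on any prescribed countable subring.

\begin{lemma}\label{specialise}
Let $R$ be an infinite pro-$p$ domain and $C$ a countable subring of $R$. There are a local field $E$ and a continuous ring homomorphism $\varphi\colon R\to E$ that is injective on $C$.
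\end{lemma}
\begin{proof}
By Cohen's Structure Theorem \cite{Cohen}, $R$ is a finite extension of $R_0=P[[t_1,\dots,t_m]]$, where $(P,\n)$ is $\Z_p$ or $\F_p[[t]]$. For $0\ne c\in C$, let $f_c$ be the constant term of a monic equation of least degree for $c$ over $R_0$. Since $R$ is a domain,
$$0\neq f_c\in cR\cap R_0.$$
By Lemma \ref{identity}, the zero set of $f_c$ in the compact space $\n^{(m)}$ is closed and has empty interior. There are countably many such sets, so Baire's theorem gives $a\in\n^{(m)}$ with $f_c(a)\ne0$ for all $c\neq0$.

Let $\p$ be the kernel of the evaluation $R_0\to P$ at $a$. As $R$ is integral over $R_0$, some prime $\q$ of $R$ satisfies $\q\cap R_0=\p$. No non-zero $c\in C$ belongs to $\q$, for otherwise $f_c\in\p$. Finally, $R/\q$ is a domain that is finite over $P$. Its field of fractions $E$ is therefore a local field, and the map $R\to R/\q\subseteq E$ is continuous.
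\end{proof}

\begin{proposition}\label{closure}
Let $R$ be an infinite pro-$p$ domain and $G$ a closed subgroup of $\GL_n(R)$. There are a local field $E$ and a continuous homomorphism $\varphi\colon G\to\GL_n(E)$ such that the same root systems occur in $G$ and in $\varphi(G)$.
\end{proposition}
\begin{proof}
Since $G$ is second countable, it has a countable dense subgroup $\Gamma$. Let $C$ be the subring generated by the entries of the elements of $\Gamma$, and apply Lemma \ref{specialise}. We also write $\varphi$ for the induced map on matrices.

The field $k=\Frac C$ embeds in $\Frac R$ and, through $\varphi$, in $E$. Let $\HH$ be the Zariski closure of $\Gamma$ in $\GL_n$ over $k$. Vanishing on $\Gamma$ is a system of $k$-linear conditions on a polynomial, so forming this closure commutes with field extensions. Hence the Zariski closures of $\Gamma$ and $\varphi(\Gamma)$ are both base changes of the smooth $k$-group $\HH$. Thus the same root systems occur in them.

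A polynomial equation over an algebraic closure of $\Frac R$ is equivalent, for points with coordinates in $R$, to finitely many polynomial equations over $R$. Consequently, Zariski closed sets meet $\GL_n(R)$ in closed sets, and $\Gamma$ and $G$ have the same Zariski closure. For the same reason, so do $\varphi(\Gamma)$ and $\varphi(G)$.
\end{proof}

\section{Proof of the Main Theorem}

By the previous section, it is enough to prove Theorem \ref{types} for compact groups of matrices over a local field. We begin with that case.

\subsection{Local fields}

We need the following case of Pink's theorem.

\begin{theorem}[{\cite[Theorem 0.2]{Pink}}]\label{pink}
Let $\HH_0$ be a connected, absolutely simple, adjoint group over a local field $F$, and let $\Delta\le\HH_0(F)$ be compact and Zariski dense. Then there are a closed subfield $E\subseteq F$ of finite index, an absolutely simple, simply connected group $\HH$ over $E$, and an isogeny $\HH\times_EF\to\HH_0$ that maps an open subgroup of $\HH(E)$ onto the closure of $[\Delta,\Delta]$.
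\end{theorem}

\begin{proposition}\label{local}
Let $F$ be a local field and $G$ a compact pro-$p$ subgroup of $\GL_n(F)$. If $\Phi$ occurs in $G$, then $S_\Phi\in\var(G)$.
\end{proposition}
\begin{proof}
Let $\mathbf{L}$ be the identity component of the Zariski closure of $G$. After a finite extension of $F$, there is a surjective $F$-homomorphism from $\mathbf{L}$ to an absolutely simple adjoint group $\HH_0$ of type $\Phi$. The subgroup $G\cap\mathbf{L}(F)$ is closed and of finite index in $G$, and it is Zariski dense in $\mathbf{L}$. Its image $\Delta\le\HH_0(F)$ is compact and Zariski dense, and $\Delta\in\var(G)$.

Let $E$ and $\HH$ be as in Theorem \ref{pink}. The isogeny has finite kernel, so it maps a small compact open subgroup $U$ of $\HH(E)$ isomorphically onto a closed subgroup of $\Delta$. Thus $U$ is a pro-$p$ group in $\var(G)$. By Proposition \ref{simple}, $S_\Psi\in\var(G)$, where $\Psi$ is the type of $\HH$.

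As $\HH$ and $\HH_0$ are isogenous, either $\Psi=\Phi$, or $F$ has characteristic $2$ and $\{\Phi,\Psi\}=\{B_l,C_l\}$. In the second case there is a purely inseparable isogeny $\GG_\Phi\to\GG_\Psi$ over $\F_2$ (cf.\ \cite[Section 1]{Pink}). It is injective on $\F_2[[t]]$-points, so it embeds $S_\Phi$ as a closed subgroup of $S_\Psi$. In both cases $S_\Phi\in\var(G)$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{types}]
Since some root system occurs in $G$, the ring $R$ is infinite. Take $\varphi$ as in Proposition \ref{closure}. Then $\varphi(G)$ is a compact pro-$p$ group in $\var(G)$, and $\Phi$ occurs in it. Now apply Proposition \ref{local}.
\end{proof}

Analytic groups are reduced to linear ones by the following known argument (cf.\ \cite[Proposition 5.1]{Ja02}).

\begin{lemma}\label{adjoint}
An $R$-standard group $T$ has a continuous representation $T\to\GL_l(R)$ with central kernel.
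\end{lemma}
\begin{proof}
In standard coordinates, the map $(y,x)\mapsto y^{-1}xy$ is given by a tuple of power series over $R$,
$$\mathbf{C}(\Y,\X)=\X+\sum_{|\alpha|\ge1}\mathbf{c}_\alpha(\Y)\X^\alpha.$$
The ring $R[[\Y]]$ is Noetherian. So the ideal generated by the components of all the $\mathbf{c}_\alpha$ is generated by the components of those with $|\alpha|\le j$, for some $j$. The substitutions $\X\mapsto\mathbf{C}(y,\X)$ define a continuous representation of $T$ on the free $R$-module $R[[\X]]/(\X)^{j+1}$. If $y$ acts trivially, then $\mathbf{c}_\alpha(y)=\0$ for $|\alpha|\le j$, and hence for all $\alpha$. Thus $y$ is central.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $G$ is not soluble. We first find in $\var(G)$ a non-soluble closed pro-$p$ subgroup $G_1$ of some $\GL_l(R)$, with $R$ a pro-$p$ domain.

(i) The ring $A$ is a finite product of complete Noetherian local rings with finite residue fields. It has finitely many minimal primes, and their intersection $I$ is a nilpotent ideal. Hence $\GL_n(A;I)$ is nilpotent, and the image $G_1$ of $G$ in $\GL_n(A/\p)$ is not soluble for some minimal prime $\p$. If the residue characteristic of $A/\p$ were a prime $q\ne p$, then $\GL_n(A/\p)$ would be virtually pro-$q$, and $G_1$ would be a finite $p$-group. So $R=A/\p$ is a pro-$p$ domain.

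(ii) By a theorem of Jaikin-Zapirain \cite[Theorem 4.1]{Ja02}, a finitely generated pro-$p$ group that is a closed subgroup of $\GL_n$ over a profinite ring is also a closed subgroup of some $\GL_l$ over a Noetherian local pro-$p$ ring. Thus we are in case (i).

(iii) The ambient group has an open $R$-standard subgroup $T$ \cite[Theorem 13.20]{DDMS}. The group $G\cap T$ is open in $G$, so it is not soluble. Neither is its image $G_1$ under the representation of Lemma \ref{adjoint}.

Now $G_1$ is not virtually soluble, so the identity component of its Zariski closure is not soluble. Hence some root system $\Phi$ occurs in $G_1$, and $S_\Phi\in\var(G)$ by Theorem \ref{types}. Any root of $\Phi$ gives a closed embedding $\SL_2\to\GG_\Phi$, which maps $S$ into $S_\Phi$. Therefore $S\in\var(G)$.
\end{proof}

\subsection{Arbitrary profinite rings}\label{arbitrary}

The finiteness conditions in (i) and (ii) cannot both be dropped.

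\begin{example*}
Let $p$ be odd, let $A=\varprojlim_m\F_p[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)$, and let $\m$ be the maximal ideal of $A$. Put $G=\SL_2(A)\cap\GL_2(A;\m)$. Every element of $\m$ has zero $p$th power, so $G$ has finite exponent. The product of the two generators of $Z$ has trace $2+t^2$, and thus infinite order. Hence $Z\notin\var(G)$.

On the other hand, let $\delta_\ell$ be the $\ell$th derived word, which has $k=2^\ell$ variables. For $X_1,\dots,X_k\in\mathfrak{sl}_2(\F_p)$ we have
$$\delta_\ell(1+x_1X_1,\dots,1+x_kX_k)=1+x_1\cdots x_k\,\delta_\ell(X_1,\dots,X_k),$$
with Lie brackets on the right. Since $\mathfrak{sl}_2(\F_p)$ is perfect, $G$ is not soluble.
\end{example*}

For rings of $p$-power characteristic, normal subgroups of finite exponent are the only obstruction.

\begin{proposition}
Let $A$ be a profinite ring and $G$ a closed pro-$p$ subgroup of $\GL_n(A)$ such that $S\notin\var(G)$.
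\begin{enumerate}[(a)]
\item Every finitely generated group in $\var(G)$ is soluble.
\item If $p^eA=0$ for some $e\geq 1$, then $G$ has a closed normal subgroup of finite exponent with soluble quotient.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $A_k$ be the profinite ring of all maps $G^{(k)}\to A$, with the product topology. The $k$ projections $g_i\colon G^{(k)}\to G$ are elements of $\GL_n(A_k)$. They generate a closed subgroup $G_k$ of a Cartesian power of $G$, and a pro-$p$ word is an identity of $G$ exactly when it vanishes at $(g_1,\dots,g_k)$. So every $k$-generated group in $\var(G)$ is a quotient of $G_k$. By case (ii) of the Main Theorem, $G_k$ is soluble.

(b) By a theorem of Zassenhaus (see \cite[Chapter 3]{Weh}), there is a bound $\ell$, depending only on $n$, for the derived length of soluble subgroups of $\GL_n$ over fields. Put $k=2^\ell$. By (a), the entries of $\delta_\ell(g_1,\dots,g_k)-1$ lie in every prime ideal of $A_k$. So their $q$th powers vanish, for some power $q$ of $p$.

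The set $J=\{x\in A\mid x^q\in pA\}$ is a closed ideal, and all the values of $\delta_\ell$ on $G$ lie in $D=G\cap\GL_n(A;J)$. Hence $G/D$ is soluble. Moreover $x^{qe}=0$ for all $x\in J$, so $X^N=0$ for all $X\in\M_n(J)$, where $N=n^2qe$. Choose $j$ such that $p^e$ divides $\binom{p^j}{i}$ for $1\le i<N$. Then $(1+X)^{p^j}=1$, and $D$ has finite exponent.
\end{proof}

\end{document}
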